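\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumptions}[thm]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\W}{\mathsf{W}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lf}{\mathbb{L}\mathsf{f}^*}
\newcommand{\Rf}{\mathbb{R}\mathsf{f}_*}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbb{R}\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
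\newcommand{\gr}{\operatorname{gr}}
\newcommand{\on}{\operatorname}
\newcommand{\quo}{/\!\!/}

\begin{document}

\title{Derived Microlocalization Without Free Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGerty and Nevins proved that a quantum Hamiltonian reduction is derived equivalent to its microlocal category exactly when it has finite global dimension, provided that the group acts freely on the semistable locus. We treat generically free actions, allowing stabilizers of any dimension. We show that the equivalence always forces finite global dimension, and we find the necessary and sufficient condition for the converse. For linear actions, we deduce the full theorem from a strict inequality on weights, and we show that it can fail in the case of equality. As an application, we determine when the quantizations of a quiver variety with a simple point can have finite global dimension.
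\end{abstract}

\maketitle

\section{Introduction}
Beilinson and Bernstein \cite{BB} realized representations of a semisimple Lie algebra as twisted $\D$-modules on the flag variety. Analogs of their theorem are now known for many algebras obtained by quantum Hamiltonian reduction, with a quantized GIT quotient on the geometric side (cf. \cite{GS}, \cite{KR}, \cite{BPW}, \cite{BL}, \cite{Lo2}). The basic derived result is due to McGerty and Nevins \cite{MN}: if the group acts freely on the semistable locus, then derived microlocalization holds exactly when the algebra has finite global dimension.

Freeness is a severe restriction. It fails for every linear action of a semisimple group, and for quivers with divisible dimension vector. In this paper we determine what becomes of the theorem when the semistable locus has stabilizers, possibly of positive dimension.

\subsection{Microlocalization Theorems}
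Let $G$ be a connected reductive group acting on a smooth affine symplectic variety $\W$ with moment map $\mu$, and put $Y=\mu^{-1}(0)$. A character $\chi$ of $G$ gives a projective morphism $f:\X=Y^{ss}\quo G\to X=Y\quo G$. A filtered quantization $\A$ of $\W$ and a character $c$ of $\g$ give an algebra $U_c$ quantizing $X$, a category $\cE$ quantizing the stack $Y^{ss}/G$, and a functor $\Lf:D(U_c)\to D(\cE)$. We work under Assumptions \ref{ass}, which are those of \cite{MN} together with generic freeness. Consider three conditions.
\begin{itemize}
\item[(B)] The functor $\Lf$ is cohomologically bounded.
\item[(E)] The functor $\Lf$ is an equivalence of bounded derived categories.
\item[(F)] The algebra $U_c$ has finite global dimension.
\end{itemize}
Clearly each of (E) and (F) implies (B). By \cite[Theorem 1.1]{MN}, all three are equivalent when $G$ acts freely on $Y^{ss}$.

We call the pair $(\chi,c)$ {\em microlocally stable} if, whenever the singular support of a $(G,c)$-equivariant $\A$-module contains a semistable point, it also contains a stable point. This is automatic if the stabilizers on $Y^{ss}$ are finite, but it can also hold when they are not (Example \ref{ex odd}). It is the exact substitute for freeness.

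\begin{thm}[Theorem \ref{main}]\label{intro1}
The following are equivalent.
\begin{enumerate}
\item Condition {\rm(E)} holds.
\item Condition {\rm(F)} holds and $(\chi,c)$ is microlocally stable.
\item Condition {\rm(B)} holds and $(\chi,c)$ is microlocally stable.
\end{enumerate}
\end{thm}
\noindent
In particular, (E) implies (F) whatever the stabilizers are. We note that the arXiv version of \cite{MN} asserts (B)$\implies$(E) with no condition on stabilizers. Example \ref{ex torus} shows that some condition is needed. The argument of \cite{MN} uses that quantized line bundles generate $\cE$, and this turns out to be equivalent to microlocal stability. The free case is not affected.

For linear actions, microlocal stability can often be deduced instead of assumed. Let $\W$ be a symplectic representation and $\A$ its Weyl algebra, with the symmetrically ordered quantum moment map. For a cocharacter $\sigma$ of $G$, let $a(\sigma)$ and $b(\sigma)$ be the sums of the positive weights of $\sigma$ on $\W$ and on $\g$. Let $\Sigma$ be the set of nontrivial cocharacters that fix some point of $Y^{ss}$.

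\begin{thm}[Theorem \ref{linear}]\label{intro2}
Suppose that the action is linear and that
\begin{equation}\label{ineq}
2\,|\on{Re}c(\sigma)|<a(\sigma)-2b(\sigma)\qquad\text{for all }\sigma\in\Sigma.
\end{equation}
Then {\rm(B)}, {\rm(E)} and {\rm(F)} are equivalent.
\end{thm}

We call $\chi$ {\em generic} if every character of $\g$ vanishes on the Lie algebra of each stabilizer in $Y^{ss}$. This holds for $\chi$ outside finitely many hyperplanes, and it always holds if $G$ is semisimple. For generic $\chi$, condition \eqref{ineq} does not involve $c$: it says that $a>2b$ on $\Sigma$. This is the inequality defining the ``good'' and ``ugly'' gauge theories of \cite{GW}. One might hope that for generic $\chi$ no inequality is needed. This is false: Theorem \ref{intro2} fails as soon as equality is allowed in \eqref{ineq}, even for generic $\chi$ (Example \ref{ex generic}).

For differential operators, the equivalence places a strong constraint on the geometry.

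\begin{thm}[Theorem \ref{cotangent}]\label{intro3}
Let $\W=T^*R$ for a representation $R$, and let $\chi$ be generic. Then {\rm(E)} holds for some $c$ if and only if $G$ acts on $Y^{ss}$ with finite stabilizers. If $a>2b$ on $\Sigma$, the same is true of {\rm(F)}.
\end{thm}

\begin{corollary}[Section \ref{applications}]\label{intro4}
\mbox{}
\begin{enumerate}
\item Let $v$ be the dimension vector of a simple module over the preprojective algebra of a quiver $Q$. Take $R=\on{Rep}(Q,v)$ and $G=\prod GL(v_i)/\Gm$. Then $U_c$ has finite global dimension for some $c$ if and only if $v$ is indivisible.
\item Let $G\neq1$ be semisimple and $\W=T^*R$. Suppose that $\mu$ is flat, that $Y$ is irreducible and contains a closed free orbit, and that $a>2b$ on $\Sigma$. Then $(\D(R)/\D(R)\g)^G$ has infinite global dimension.
\end{enumerate}
\end{corollary}
\noindent
If $R$ is $2$-large, the algebra in (2) is the ring of differential operators on $R\quo G$ \cite{Sch}. For tori, finiteness of the global dimension was studied in \cite{MV}. We do not determine the exact set of $c$ for which (F) holds; conjectures on this set for symplectic resolutions can be found in \cite{BL, Lo2}.

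\subsection{Methods}
For a free action, $\cE$ has finite homological dimension because $\X$ is smooth. With infinite stabilizers the stack $Y^{ss}/G$ is singular, so a different argument is required. We restrict the equivariance to a maximal torus and perturb $\chi$ to a generic character of that torus. Microlocal stability kills all parabolically induced modules, and it follows that the perturbation loses no Ext groups. This is inspired by the role of parabolic induction in \cite{Gu, BGR} and of unstable strata in \cite{MN2}. A dimension count based on Gabber's theorem shows that (E) implies microlocal stability.

To pass from (B) to (E) we follow \cite{MN} in using a noncommutative Serre duality. The main point of Theorem \ref{intro2} is to prove this duality without knowing that line bundles generate. We show that every nonzero equivariant module contains a $G$-type from an explicit zonotope, by adapting a face argument of \v{S}penko and Van den Bergh \cite{SV}. For those types, duality follows from Van den Bergh's theorem on modules of covariants \cite{VdB}. An appendix (Section \ref{appendix}) proves the facts about \v{C}ech complexes that we use.

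\section{Hamiltonian Reduction and Equivariant Modules}
In this section we fix notation, which mostly follows \cite{MN}, and prove two preparatory lemmas.

\subsection{Classical Reduction}
Let $\W$ be connected. The algebra $\A$ is nonnegatively filtered, $\gr\A=\C[\W]$, and for some $n\geq1$ the commutator lowers degree by $n$ and induces the Poisson bracket. The group $G$ acts rationally on $\A$ and preserves the filtration. Its derivative is $z\mapsto[\mu(z),-]$ for an equivariant lift $\mu:\g\to F_n\A$ of the moment map. We fix a maximal torus $T$ and put $g=\dim G$.

A vector is a {\em semi-invariant of weight} $\psi$ if $G$ acts on it by the character $\psi$. A {\em chart} is a homogeneous semi-invariant $s\in\C[\W]$ whose weight is a positive power of $\chi$. It defines affine open sets $\W_s$, $Y_s$ and $\X_s$. Replacing $\chi$ by a power, we assume that charts of weight $\chi$ cover $\W^{ss}$, so that $\chi$ descends to an ample line bundle on $\X$. We write $p$ for the quotient map. A semistable point is {\em stable} if its orbit is closed in $\W^{ss}$ and its stabilizer is finite, and {\em principal} if moreover its stabilizer is trivial.

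\begin{assumptions}\label{ass}
\mbox{}
\begin{enumerate}
\item The morphism $\mu$ is flat.
\item Both $X$ and $\X$ are Gorenstein, and their dualizing sheaves are trivial.
\item We have $\mathbb{R}f_*\cO_\X=\cO_X$.
\item The scheme $\X$ is irreducible, and the principal points are dense in $Y^{ss}$.
\end{enumerate}
\end{assumptions}

By (1) and (4), $Y^{ss}$ is reduced. By (2), $f^!\cO_X\cong\cO_\X[k]$ with $k=\dim\X-\dim X$. Grothendieck duality and (3) force $k=0$ and show that the trace map is an isomorphism. Thus $f$ is birational, and for each line bundle $\mathcal{L}$ on $\X$ the cup product gives
\begin{equation}\label{classical duality}
\RG(\X,\mathcal{L}^{-1})\cong\RHom_{\C[X]}\big(\RG(\X,\mathcal{L}),\C[X]\big).
\end{equation}

\begin{lemma}\label{coisotropic}
Let $C\subseteq Y_s$ be closed, irreducible, $G$-stable, and coisotropic in $\W_s$. If $C$ has no principal point, then $\dim C-\dim p(C)>g$. In particular, $C$ then has no stable point.
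\end{lemma}
\begin{proof}
Choose $x\in C$ with closed orbit over a general point of $p(C)$, and let $H\neq1$ be its stabilizer. Write $(\g x)^\perp/\g x=V_0\oplus V_1$, where $V_0$ is the space of $H$-invariants and $V_1$ is its symplectic complement. Let $\mu_1$ be the moment map of $V_1$. By the symplectic slice theorem \cite{Lo1}, a saturated analytic neighborhood of $Gx$ in $\W_s$ is isomorphic, as a Hamiltonian space, to one in $G\times^H((\g/\mathfrak{h})^*\oplus V_0\oplus V_1)$. There $C$ takes the form $G\times^HC'$, with $C'$ coisotropic in $V_0\oplus V_1$. Near $p(x)$ the set $p(C)$ lies in a single Luna stratum. Hence $C'\subseteq V_0\times\mathcal{N}$, where $\mathcal{N}$ is the intersection of $\mu_1^{-1}(0)$ with the null cone.

By the Hilbert--Mumford criterion, $\mathcal{N}$ is a finite union of sets $H\cdot(V_+\cap\mu_1^{-1}(0))$, where $V_+$ is the positive weight space of a cocharacter. Each $V_+$ is isotropic, and the orbit directions are null along $\mu_1^{-1}(0)$. So $\mathcal{N}$ is isotropic. Let $L$ be the tangent space of $C'$ at a general point. The orthogonal of $L\cap V_1$ in $V_1$ is the projection of $L^\perp\subseteq L$ to $V_1$, which is isotropic. Thus $\dim(L\cap V_1)\geq\frac12\dim V_1$, and
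\[
\dim C-\dim p(C)\geq g-\dim H+\tfrac12\dim V_1.
\]
By Assumption \ref{ass}(4), $\mu_1^{-1}(0)$ contains a closed free orbit, which is not the origin because $H\neq1$. The cone $\mu_1^{-1}(0)\quo H$ has dimension $\dim V_1-2\dim H$ at the corresponding point. So this number is positive.
\end{proof}

\subsection{Equivariant Modules}
Let $\cC^w$ be the category of {\em weakly equivariant} modules, that is, $\A$-modules with a compatible rational $G$-action. If $\alpha$ is the derivative of that action, then $\gamma=\alpha-\mu-c$ is a natural action of $\g$ by $\A$-linear maps. The category $\cC$ of {\em $(G,c)$-equivariant} modules is defined by $\gamma=0$. Its inclusion in $\cC^w$ has the left adjoint $\Phi=H_0(\g,-)$, where $\g$ acts by $\gamma$. We write $\cC_T$ and $\cC^w_T$ for the analogous categories for $T$.

For a finite-dimensional representation $V$, put $P_V=\Phi(\A\otimes V)$. These are projective generators of $\cC$, since $\Hom_\cC(P_V,-)=\Hom_G(V,-)$. The associated graded of the Chevalley--Eilenberg complex of $\A\otimes V$ is a Koszul complex. As $\mu$ is flat, the complex resolves $P_V$, and $\gr P_V=\C[Y]\otimes V$. We put $M_c=P_\C$ and $U_c=M_c^G$.

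The singular support $SS(N)$ of a finitely generated module is the support of $\gr N$ for a good filtration. It is coisotropic \cite{Ga}. For a general module, it is the union of the singular supports of the finitely generated submodules. A module is {\em unstable} if $SS(N)$ misses $\W^{ss}$.

\begin{lemma}\label{basics}
\mbox{}
\begin{enumerate}
\item If $E\in\cC^w$ is finitely generated, then the cohomologies of $\mathbb{L}\Phi(E)$ are finitely generated and have singular support in $SS(E)$.
\item Let $E\in\cC^w$ satisfy $H_i(\g,E)=0$ for $i>0$. Then $\Ext^i_\cC(N,\Phi E)\cong\Ext^{i+g}_{\cC^w}(N,E)$ for all $N\in\cC$.
\item For $M,N\in\cC$, the group $\Ext^i_\cC(M,N)$ embeds in $\Ext^i_{\cC_T}(M,N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use a filtered resolution by modules $\A\otimes V$. The associated graded of each cohomology is a subquotient of $\on{Tor}_*^{\C[\W]}(\C[Y],\gr E)$.

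(2) The Chevalley--Eilenberg resolution gives $\Ext^q_{\cC^w}(P_V,-)=\Hom_G(V,H^q(\g,-))$. Hence $H^q(\g,-)$ kills injectives for $q>0$, and these are the derived functors of the right adjoint of $\cC\subset\cC^w$. Now use $H^q(\g,E)\cong H_{g-q}(\g,E)$.

(3) Let $\widetilde T$ be the normalizer of $T$. The relative Chevalley--Eilenberg complex $\A\otimes_{U(\mathfrak{t})}(\bigwedge^\bullet(\g/\mathfrak{t})\otimes V)$ is a projective resolution of $P_V$ in $\cC_{\widetilde T}$, again by flatness. So
\[
\Ext^q_{\cC_{\widetilde T}}(P_V,N)=H^q(\g,\widetilde T;V^*\otimes N)=\Hom_G(V,N)\otimes H^q(G/\widetilde T,\C),
\]
which vanishes for $q>0$. Therefore $\Ext_\cC$ agrees with $\Ext_{\cC_{\widetilde T}}$, which is the space of Weyl group invariants in $\Ext_{\cC_T}$.
\end{proof}

\subsection{The Microlocal Category}
Let $\pi:\cC\to\cE$ be the quotient by the unstable modules, and let $\RG:D(\cE)\to D(\cC)$ be its derived right adjoint. The functor $\Lf=\pi(M_c\otimes^{\mathbb{L}}_{U_c}-)$ is left adjoint to $\Rf=\RHom_\cE(\pi M_c,-)$. If $\Lf$ is bounded, then it is uniformly bounded on modules, because it commutes with direct sums.

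Each chart $s$ gives an algebra $\A_s$ and an exact functor $N\mapsto N_s$ from $\cC$ to the category $\cC_s$ of $(G,c)$-equivariant $\A_s$-modules. Given finitely many charts covering $Y^{ss}$, the resulting \v{C}ech complex $\check C(N)$ computes $\RG\pi N$. The $\pi P_V$ are compact generators of $D(\cE)$, and $\Rf\pi M_c=U_c$. See Section \ref{appendix} for these facts. Lemma \ref{basics}(2) gives, for finitely generated $N\in\cC$,
\begin{equation}\label{ext formula}
\Ext^i_\cC\big(N,(P_V)_s\big)\cong\big(\Ext^{i+g}_\A(N,\A_s)\otimes V\big)^G.
\end{equation}

\section{Microlocal Stability}
In this section we reformulate microlocal stability, and we show that it implies that $\cE$ has finite homological dimension.

\subsection{Generation by Invariants}
We say that $N\in\cC$ has {\em no local invariants} if $N_s^G=0$ for all charts $s$. In that case $\Rf\pi N=\check C(N)^G=0$.

\begin{prop}\label{stability}
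The following are equivalent.
\begin{enumerate}
\item The pair $(\chi,c)$ is microlocally stable.
\item Every module with no local invariants is unstable.
\item For every chart $s$, the object $(M_c)_s$ generates $\cC_s$.
\item Statement {\rm(3)} holds for the charts of some cover of $Y^{ss}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1)$\implies$(2). Let $N$ be finitely generated and not unstable. By (1) and Lemma \ref{coisotropic}, $SS(N)$ contains a principal point of some $Y_s$. The restriction of $\gr N_s$ to its orbit has nonzero invariants. These lift to $\gr N_s$, so $N_s^G\neq0$.

(2)$\implies$(3). Let $s$ have weight $\chi^k$. The quotient of $P_V$ by the submodule generated by all semi-invariants of weights $\chi^{k\ell}$ has no local invariants, so it is unstable. Thus these semi-invariants generate $(P_V)_s$. A semi-invariant lift of $s$ is invertible in $\A_s$, so $(P_V)_s$ is generated by invariants.

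(3)$\implies$(4) is trivial, so it remains to prove (4)$\implies$(1). Suppose that $N$ is finitely generated, that $SS(N)$ has no stable point, and that $N_s\neq0$ for a chart $s$ of the cover. Choose a component $C$ of $SS(N)\cap Y_s$ for which the codimension $j'$ of $p(C)$ in $\X_s$ is smallest. By Lemma \ref{coisotropic}, the codimension $j$ of $C$ in $Y_s$ satisfies $j<j'$.

By (4), $\cC_s$ is the category of modules over $U_s=(M_c)_s^G$, and each $(P_V)_s$ corresponds to a finitely generated projective module. The algebra $U_s$ is complete, and $\gr U_s=\C[\X_s]$ is Cohen--Macaulay. Since $\gr N_s^G$ is supported in codimension at least $j'$, we get $\Ext^j_{U_s}(N_s^G,U_s)=0$. Hence $\Ext^j_\cC(N,(P_V)_s)=0$ for all $V$. By \eqref{ext formula}, the right module $\Ext^{j+g}_\A(N,\A)$ has zero microlocalization at $s$. But the singular support of $\Ext^{k}_\A(N,\A)$ contains every component of $SS(N)$ of codimension $k$ in $\W$ (cf. \cite[Appendix D]{HTT}). This is a contradiction.
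\end{proof}

\subsection{Modules with Bounded Weights}
A cocharacter $\sigma$ of $T$ grades $\A=\bigoplus\A^j$ and every object of $\cC_T^w$. We call a finitely generated object of $\cC^w_T$ {\em $\sigma$-bounded} if its $\sigma$-weights are bounded above.

\begin{lemma}\label{orthogonal}
Suppose that $(\chi,c)$ is microlocally stable, and let $\sigma\neq0$ satisfy $\langle\sigma,\chi\rangle\geq0$. Then $\Ext^*_\A(F,N_s)=0$ for all $\sigma$-bounded $F$, all $N\in\cC$, and all charts $s$.
\end{lemma}
\begin{proof}
Every $\sigma$-bounded module has a resolution by finite sums of modules $\A/\A\A^{>j}$ with $j\geq0$, so we may assume that $F=\A/\A\A^{>j}$. Let $B\supseteq T$ be a Borel subgroup whose roots are nonnegative on $\sigma$. Then $F$ is weakly $B$-equivariant. Its singular support lies in the common zero set $\W_\sigma$ of the functions of positive $\sigma$-weight.

The set $\W_\sigma$ has no stable points. Indeed, if $\langle\sigma,\chi\rangle>0$ then every chart vanishes on it. If $\langle\sigma,\chi\rangle=0$, then each of its semistable points has a $\sigma$-fixed limit in $\W^{ss}$.

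Suppose that $\RHom_\A(F,N_s)\neq0$. Its lowest cohomology is a rational $B$-module, so it has a $B$-eigenvector. After twisting $F$ by a character, we get $H^*(B,\RHom_\A(F,N_s))\neq0$. Let $\mathcal{F}$ be the sheaf of $\A$-modules on $G/B$ associated to $F$, and put
\[
I=\RG(G/B,\mathcal{F}\otimes\omega_{G/B})[\dim G/B]\in D^b(\cC^w).
\]
Resolve $F$ by modules $\A\otimes E$, with $E$ a finite-dimensional $B$-module. Serre duality on $G/B$ then gives
\[
\RG\big(B,\RHom_\A(F,N_s)\big)\cong\RHom_{\cC^w}(I,N_s)\cong\RHom_\cC(\mathbb{L}\Phi(I),N_s).
\]

Choose a $B$-stable good filtration on $F$. The morphism $G\times^B\W\to\W$ is proper, so $H^*(G/B,\gr\mathcal{F}\otimes\omega_{G/B})$ is coherent and supported on $G\cdot\W_\sigma$. Hence the cohomologies of $I$ are finitely generated, with singular support in $G\cdot\W_\sigma$. By Lemma \ref{basics}(1) and microlocal stability, those of $\mathbb{L}\Phi(I)$ are unstable. Thus $\mathbb{L}\Phi(I)_s=0$ and the last complex vanishes, a contradiction.
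\end{proof}

Choose homogeneous $T$-eigenvectors $x_i$ that generate $\C[\W]$, with weights $\beta_i$. Identify rational characters and cocharacters of $T$ by a positive definite rational inner product. Fix a rational character $\theta$ of $T$ that lies in no proper subspace spanned by some of the $\beta_i$. We take $\theta$ so close to $\chi$ that, for each such subspace $L$, the projection of $\theta$ to $L^\perp$ pairs nonnegatively with $\chi$.

For $y\in\W$, let $C_y$ be the cone spanned by the $\beta_i$ with $x_i(y)\neq0$. The point $y$ is $\theta$-semistable for $T$ exactly when $\theta\in C_y$, and then its stabilizer in $T$ is finite.

\begin{lemma}\label{bounded sub}
Every nonzero finitely generated $\theta$-unstable $F\in\cC_T$ has a nonzero $\sigma$-bounded submodule, for some $\sigma\neq0$ with $\langle\sigma,\chi\rangle\geq0$.
\end{lemma}
\begin{proof}
Choose $x\in SS(F)$ for which $C_x$ is closest to $\theta$, and let $\theta'$ be the nearest point of $C_x$. Let $\sigma$ be an integral positive multiple of $\theta-\theta'$. Then $\sigma\neq0$ and $\langle\sigma,\theta'\rangle=0$, and $\langle\sigma,\chi\rangle\geq0$ by the choice of $\theta$.

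Choose a monomial $u$ in the $x_i$ with $u(x)\neq0$ whose weight is a positive multiple of $\theta'$. If $y\in SS(F)$ and $u(y)\neq0$, then $\theta'\in C_y$. By minimality it is the point of $C_y$ nearest to $\theta$, so $\sigma\leq0$ on $C_y$. Hence the $x_i$ of positive $\sigma$-weight act nilpotently on the nonzero module $(\gr F)[u^{-1}]$. This module therefore has a largest $\sigma$-weight $k$.

Choose $r$ so that $\A^1,\dots,\A^r$ generate the left ideal $\A\A^{>0}$, and consider the action map
\[
F^k\longrightarrow\bigoplus_{j=1}^r\Hom_{\A^0}(\A^j,F^{k+j})
\]
of left $\A^0$-modules. The target has a good filtration whose associated graded embeds in $\bigoplus_j\Hom_{\gr\A^0}(\gr\A^j,\gr F^{k+j})$. So its singular support lies in $\{u=0\}$, whereas that of $F^k$ does not. Thus the kernel contains a nonzero $T$-eigenvector. This vector is killed by $\A^{>0}$, so it generates a $\sigma$-bounded submodule.
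\end{proof}

\subsection{Finite Homological Dimension}
\begin{thm}\label{finite dim}
Suppose that $(\chi,c)$ is microlocally stable. Then there is a $d$ such that $\Ext^i_\cE(\pi M,\pi N)=0$ for all $i>d$ and all finitely generated $M,N\in\cC$.
\end{thm}
\begin{proof}
By the \v{C}ech complex and Lemma \ref{basics}(3), it suffices to bound uniformly the degrees in which $\Ext^*_{\cC_T}(M,N_s)$ is nonzero.

We first claim that $\Ext^*_{\cC_T}(F,N_s)=0$ for every finitely generated $\theta$-unstable $F\in\cC_T$. If not, let $k$ be the lowest degree in which this fails for some $F$. By Lemma \ref{bounded sub} and noetherian induction, we may take $F$ to be $\sigma$-bounded with $\sigma\neq0$ and $\langle\sigma,\chi\rangle\geq0$. Apply Lemma \ref{basics}(1) to the group $T$. The complex $\mathbb{L}\Phi(F)$ has $H^0=F$, and its other cohomologies are $\theta$-unstable and lie in negative degrees. Minimality of $k$ gives
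\[
\Ext^k_{\cC_T}(F,N_s)=\Hom(\mathbb{L}\Phi(F),N_s[k])=\Ext^k_\A(F,N_s)^T.
\]
This vanishes by Lemma \ref{orthogonal}, which proves the claim.

Let $\check C_\theta$ be a \v{C}ech complex for $(T,\theta)$. The cone of $N_s\to\check C_\theta(N_s)$ is bounded and has $\theta$-unstable cohomologies. By the claim, it receives no nonzero map from a shift of a finitely generated $\theta$-unstable module. Hence it is zero.

It now suffices to show that $\Ext^i_{\cC_T}(M,N'_u)=0$ for $i>\dim\W$, whenever $N'\in\cC_T$ and $u$ is a chart for $(T,\theta)$. Passing to direct limits, we may assume that $N'$ is finitely generated. A filtered projective resolution of $M$ computes these groups by a complete filtered complex. Its associated graded computes the $T$-invariant Ext groups from $\gr M$ to $\gr N'$ on the zero fiber of the moment map of $T$ in $\W_u$. That fiber is affine, and it is smooth because $T$ acts on it with finite stabilizers. The vanishing follows.
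\end{proof}

\section{Serre Duality and Derived Equivalence}
In this section we isolate the condition under which Serre duality holds on $\cE$, and we prove Theorem \ref{intro1}. The functor $\Rf$ preserves direct sums, so it has a right adjoint $\mathsf{f}^!$ by \cite[Theorem 4.1]{Ne}.

\begin{prop}\label{duality}
Suppose that
\begin{equation}\label{condition}
\RHom_\cE(\pi N,\pi M_c)=0
\end{equation}
for every finitely generated $N\in\cC$ with no local invariants. Then:
\begin{enumerate}
\item The unit $\pi M_c\to\mathsf{f}^!U_c$ is an isomorphism.
\item Condition {\rm(B)} implies {\rm(E)}.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $K$ be the cone. Then $\Hom_G(V,\RG K)$ is the cone of
\[
\RHom_\cE(\pi P_V,\pi M_c)\longrightarrow\RHom_{U_c}(\Rf\pi P_V,U_c).
\]
It is bounded below uniformly in $V$, and it vanishes for $V=\chi^\ell$ by Proposition \ref{finiteness}(3). Suppose that $K\neq0$, and let $N\neq0$ be a finitely generated submodule of the lowest cohomology of $\RG K$. Then $\RHom(\pi N,K)\neq0$. On the other hand, $N$ has no semi-invariants of weight $\chi^\ell$, hence no local invariants. So $\RHom(\pi N,\pi M_c)$ vanishes by hypothesis, and $\RHom(\pi N,\mathsf{f}^!U_c)$ vanishes by adjunction. This is a contradiction.

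(2) Fix $V$, and put $P=\pi P_V$ and $Q=\RHom_\cE(P,\pi M_c)$. As $P$ is compact, we have $Q\otimes^{\mathbb{L}}_{U_c}F=\RHom_\cE(P,\Lf F)$ for every $U_c$-module $F$. So (B) implies that $Q$ has finite Tor-dimension. By Proposition \ref{finiteness}(2), it is perfect. The algebra $U_c$ has finite injective dimension on both sides, because $\gr U_c$ is Gorenstein. By (1) and biduality, $\Rf P$ is the dual of $Q$, so it too is perfect.

Thus $P'=\Lf\Rf P$ lies in the thick subcategory generated by $\pi M_c$. The cone $K'$ of the counit $P'\to P$ satisfies $\Rf K'=0$. By (1) we get $\RHom(K',\pi M_c)=0$, and hence $\RHom(K',P')=0$. Therefore $P\cong P'\oplus K'$. Let $\epsilon$ be the projection onto $K'$. It kills every map $\pi M_c\to P$.

Suppose that $\epsilon$ is nonzero on some chart $s$. Its symbol is then a nonzero endomorphism of $\cO_{Y_s}\otimes V$ that kills the symbols of all maps $\pi M_c\to P$. By Proposition \ref{finiteness}(4), those symbols span the fiber $V$ at a general principal point. As $Y_s$ is reduced and such points are dense, this is impossible. So $K'=0$.

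It follows that $\pi M_c$ is a compact generator of $D(\cE)$. Since $\Rf\pi M_c=U_c$, the functors $\Lf$ and $\Rf$ are inverse equivalences. Both are bounded, which gives (E).
\end{proof}

\begin{thm}\label{main}
If {\rm(E)} holds, then $(\chi,c)$ is microlocally stable and {\rm(F)} holds. Conversely, if $(\chi,c)$ is microlocally stable and {\rm(B)} holds, then {\rm(E)} holds.
\end{thm}
\begin{proof}
Assume (E). Then $\Rf$ kills no nonzero object of $\cE$, so every module with no local invariants is unstable. By Proposition \ref{stability}, $(\chi,c)$ is microlocally stable. Choose $k$ so that $\Lf$ sends modules to complexes in degrees $[-k,0]$. For finitely generated modules $F$ and $F'$, Theorem \ref{finite dim} gives
\[
\Ext^i_{U_c}(F,F')=\Hom(\Lf F,\Lf F'[i])=0\qquad\text{for }i>d+k.
\]
As $U_c$ is noetherian, (F) follows.

For the converse, Proposition \ref{stability}(2) makes \eqref{condition} trivial, and Proposition \ref{duality} applies.
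\end{proof}

\section{Linear Actions}
In this section $\W$ is a symplectic representation and $\A$ is its Weyl algebra. We use the Bernstein filtration unless we say otherwise. By Assumption \ref{ass}(4), $a(\sigma)>0$ for all $\sigma\neq0$.

\subsection{Small Types}
We call an irreducible representation {\em small} if, for every cocharacter $\sigma$, each of its $\sigma$-weights $k$ satisfies $|k-\on{Re}c(\sigma)|\leq\frac12a(\sigma)$. There are finitely many small representations. The next proposition shows in particular that the corresponding $P_V$ generate $\cC$. For equivariant $\D$-modules, the existence of some finite generating set was proved in \cite{BGR}.

\begin{prop}\label{window}
Let $N\in\cC^w$ be nonzero. Suppose that the center $Z(\g)$ of $U(\g)$ acts on $N$, through $\gamma$, as it does on the trivial representation. Then $N$ contains a small representation of $G$.
\end{prop}
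\begin{proof}
Put $\lambda=\on{Re}c$, and let $\rho$ be half the sum of the positive roots. Let $\Omega$ be the discrete set of all $w(\nu+\rho)-\lambda$, where $\nu$ is a highest weight of $N$ and $w$ is in the Weyl group. It does not depend on the choice of positive roots. Write the weights of $\W$ as $\pm\beta_1,\dots,\pm\beta_m$, and consider the zonotopes
\[
Z_r=\sum_i[-r,r]\,\beta_i+\sum_{\alpha>0}[-\tfrac12,\tfrac12]\,\alpha.
\]
The maximum of $\sigma$ on $Z_r$ is $ra(\sigma)+\frac12b(\sigma)$. For dominant $\sigma$ we have $\langle\sigma,\rho\rangle=\frac12b(\sigma)$. Hence if $\nu+\rho-\lambda\in Z_{1/2}$, the representation with highest weight $\nu$ is small. So we suppose that the least $r$ for which $Z_r$ meets $\Omega$ exceeds $\frac12$, and seek a contradiction.

The set $\Omega$ misses the interior of $Z_r$. Choose $\xi\in\Omega\cap Z_r$ in the relative interior of a face of largest possible dimension. Choose $\sigma$ whose minimum on $Z_r$ is attained exactly on this face, so that
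\begin{equation}\label{face}
\langle\sigma,\xi\rangle=-ra(\sigma)-\tfrac12b(\sigma).
\end{equation}
Arrange that $\langle\sigma,\beta_i\rangle\geq0$ for all $i$, and let $S$ be a nonempty set of indices with $\langle\sigma,\beta_i\rangle>0$. Adding $\sum_{i\in S}\beta_i$ to $\xi$ changes the coefficients of these $\beta_i$ from $-r$ to $1-r\in(-r,r)$. The result lies in the interior of $Z_r$, or in the relative interior of a face of larger dimension. Thus
\begin{equation}\label{no cancel}
\xi+\sum_{i\in S}\beta_i\notin\Omega.
\end{equation}

Choose the positive roots to be nonnegative on $\sigma$. Let $\mathfrak{u}$ be the sum of their root spaces, and $\mathfrak{n}\subseteq\mathfrak{u}$ its part of positive $\sigma$-weight. Let $L_+\subset\A$ be the span of the linear generators of positive $\sigma$-weight. They commute, and the Koszul complex
\[
J(N)=\Hom\big(\textstyle\bigwedge^\bullet L_+,N\big)
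\]
computes $\Ext^*_\A(\A/\A L_+,N)$. It is a complex of $(\mathfrak{t}\oplus\mathfrak{u})$-modules. By Kostant's theorem, the set of weights of $H^*(\mathfrak{u},N)$ is $\Omega+\lambda-\rho$. So by \eqref{no cancel}, the weight $\xi+\lambda-\rho$ occurs in $H^*(\mathfrak{u},J(N)^k)$ for $k=0$ and for no other $k$. It therefore occurs in the hypercohomology. By the Hochschild--Serre spectral sequence, $\langle\sigma,\xi+\lambda-\rho\rangle$ is a $\sigma$-weight of $H^*(\mathfrak{n},H^*J(N))$.

We now compute these weights in another way. An element $z\in\C\sigma\oplus\mathfrak{n}$ acts on $H^*J(N)$ by the difference of the operators induced by $\gamma(z)$ on $N$ and on $\A/\A L_+$. Modulo $\A L_+$, we have $\mu(\mathfrak{n})\equiv0$ and $\mu(\sigma)\equiv-\frac12a(\sigma)$. Hence $\mathfrak{n}$ acts through the action $\gamma$ on $N$, and $\sigma$ acts by $\gamma(\sigma)+c(\sigma)-\frac12a(\sigma)$. By the Casselman--Osborne theorem \cite{CO}, the eigenvalues of $\sigma$ on the $\mathfrak{n}$-cohomology of a $\g$-module with trivial infinitesimal character have the form $\langle\sigma,w\rho-\rho\rangle$. Taking real parts, we find that for some $w$,
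\[
\langle\sigma,\xi\rangle=\langle\sigma,w\rho\rangle-\tfrac12a(\sigma)\geq-\tfrac12b(\sigma)-\tfrac12a(\sigma).
\]
Since $r>\frac12$, this contradicts \eqref{face}.
\end{proof}

\begin{corollary}\label{no small}
If $E\in\cC^w$ contains no small representation, then $\Ext^*_{\cC^w}(N,E)=0$ for all $N\in\cC$.
\end{corollary}
\begin{proof}
Let $z_1,\dots,z_k$ generate the augmentation ideal of $Z(\g)$. They act through $\gamma$ by natural endomorphisms of the objects of $\cC^w$. The cohomologies of the Koszul complex of the $z_i$ on $E$ are killed by the $z_i$ and contain no small representation. By Proposition \ref{window}, this complex is acyclic. But the $z_i$ act by zero on $N$, hence on $\Ext^*_{\cC^w}(N,E)$. So the lowest nonzero Ext group, if there were one, would survive in the Ext groups from $N$ to the Koszul complex.
\end{proof}

\subsection{Modules of Covariants}
For a representation $L$ of a reductive group $H$, let $a_L(\sigma)$ and $b_H(\sigma)$ be the sums of the positive $\sigma$-weights on $L$ and on $\mathfrak{h}$. We use the following case of Van den Bergh's theorem on strongly critical weights (\cite{VdB}; see also \cite[\S4.4]{SV}).

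\begin{thm}[Van den Bergh]\label{vdb}
Let $H$ be connected reductive. Let $L$ be a representation that has a stable point and whose weights are symmetric under negation. Suppose that, for every $\sigma\neq0$, all $\sigma$-weights of a representation $V$ are less than $a_L(\sigma)-b_H(\sigma)$. Then $(\C[L]\otimes V)^H$ is zero or a maximal Cohen--Macaulay $\C[L]^H$-module.
\end{thm}

The next lemma uses only parts (1) and (4) of Assumptions \ref{ass}.

\begin{lemma}\label{covariants}
Suppose that $a>2b$ on $\Sigma$. Let $V$ be a representation of $G$ whose $\sigma$-weights are less than $a(\sigma)-b(\sigma)$ for every $\sigma\in\Sigma$. Then $Y^{ss}$ is covered by charts $s$ such that, for $S=\C[\W_s]$, the ring $S^G$ is Gorenstein and the natural map
\[
(S\otimes V^*)^G\longrightarrow\RHom_{S^G}\big((S\otimes V)^G,S^G\big)
\]
is an isomorphism.
\end{lemma}
\begin{proof}
The locus in $\W^{ss}\quo G$ where the conclusions hold is open and conic. So it suffices to work near $p(x)$, for $x\in Y^{ss}$ with closed orbit. Let $H$ be the stabilizer and $L=\W/\g x$ the Luna slice. The weights of $L$ are symmetric, its general orbits are closed and free, and
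\begin{equation}\label{slice}
a_L(\sigma)-b_H(\sigma)=a(\sigma)-b(\sigma)
\end{equation}
for each cocharacter $\sigma$ of $H$. Apply Theorem \ref{vdb} to the identity component of $H$, and take invariants of the component group. It follows that the modules of covariants of $V$ and of $V^*$ are maximal Cohen--Macaulay near $p(x)$.

We claim that the nonprincipal locus has codimension at least $2$ in $\W^{ss}\quo G$ near $p(x)$. This suffices. Indeed, the quotient is normal and Cohen--Macaulay, and over the principal locus its canonical bundle is trivial and the two modules are dual vector bundles.

Suppose that a Luna stratum of codimension $1$ has $p(x)$ in its closure. Now let $H$ and $L$ denote the stabilizer and the slice of this stratum. All nontrivial cocharacters of $H$ lie in $\Sigma$, and \eqref{slice} still holds. Write $L=L^H\oplus L'$. Then $\dim L'\quo H=1$, so $\dim L'=\dim H+1$ and the null cone of $L'$ has dimension $\dim H$. Let $e$ be the rank of $H$, and $e'$ the multiplicity of the zero weight in $L'$. The Hilbert--Mumford criterion bounds the dimension of the null cone, giving
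\[
\dim H\leq\tfrac12(\dim L'-e')+\tfrac12(\dim H-e).
\]
Thus $e+e'\leq1$.

If $e=0$, then $L'$ is a line on which $H$ acts by $\det L$. This character is trivial, since $\det\W$ and $\det\g$ are. That contradicts $(L')^H=0$. So $e=1$ and $e'=0$. As general orbits are free, the identity component of $H$ is either $\Gm$ with weights $\pm1$ on $L'$, or $SL_2$ with $L'=\C^2\oplus\C^2$. In both cases \eqref{slice} gives a $\sigma\in\Sigma$ with $a(\sigma)-b(\sigma)\leq1$. Since $a(\sigma)>2b(\sigma)$, we get $b(\sigma)=0$ and $a(\sigma)=1$.

The component of the moment map along $\sigma$ is then the product of the only two coordinates of nonzero weight. So every point of $Y$ has a limit under $\sigma$ or $\sigma^{-1}$. Since $\sigma$ fixes a semistable point, $\langle\sigma,\chi\rangle=0$. Hence no point of $Y$ is stable, contrary to Assumption \ref{ass}(4).
\end{proof}

\subsection{Equivalence Theorem for Linear Actions}
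\begin{thm}\label{linear}
If \eqref{ineq} holds, then {\rm(B)}, {\rm(E)} and {\rm(F)} are equivalent.
\end{thm}
\begin{proof}
By Theorem \ref{main} and Proposition \ref{duality}, it suffices to verify \eqref{condition}. By \eqref{ineq}, the sum of all small representations satisfies the hypothesis of Lemma \ref{covariants}. Form the \v{C}ech complex using the charts provided by that lemma. The conclusion of the lemma also holds for their products. Let $s$ be such a product, and let $N\in\cC$ be finitely generated with $N_s^G=0$. By \eqref{ext formula}, we must show that $\RHom_{\cC^w}(N,\A_s)=0$.

The exact functor $(-)^G$, from weakly equivariant $\A_s$-modules to $\A_s^G$-modules, has a right adjoint $\mathsf{I}$. Let $K$ be the cone of the unit $\A_s\to\mathbb{R}\mathsf{I}(\A_s^G)$. Then $\Hom_G(V,K)$ is the cone of
\[
(\A_s\otimes V^*)^G\longrightarrow\RHom_{\A_s^G}\big((\A_s\otimes V)^G,\A_s^G\big).
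\]
For small $V$ this map is an isomorphism, by Lemma \ref{covariants} and completeness of the filtrations. So $K$ is bounded below, and its cohomologies contain no small representation. By Corollary \ref{no small}, $\RHom_{\cC^w}(N,K)=0$. We also have
\[
\RHom_{\cC^w}\big(N,\mathbb{R}\mathsf{I}(\A_s^G)\big)=\RHom_{\A_s^G}(N_s^G,\A_s^G)=0,
\]
and the required vanishing follows.
\end{proof}

\subsection{Varying the Parameter}
\begin{lemma}\label{shift}
If $(\chi,c)$ is microlocally stable, then {\rm(E)} holds at $c-\ell\,d\chi$ for all integers $\ell\gg0$.
\end{lemma}
\begin{proof}
Let $P_V^\ell\subseteq P_V$ be the submodule generated by the semi-invariants of weight $\chi^\ell$. Checking on the charts of weight $\chi$, we see that $\pi P_V^\ell\subseteq\pi P_V^{\ell+1}$. The union of these is $\pi P_V$, by Proposition \ref{stability}(2). So for $\ell\gg0$ we have $\pi P_V^\ell=\pi P_V$ for all small $V$. By Proposition \ref{window}, $\pi P_{\chi^\ell}$ then generates the abelian category $\cE$.

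Tensoring with $\chi^{-\ell}$ replaces $c$ by $c-\ell\,d\chi$ and preserves microlocal stability. So we may assume that $\pi M_c$ generates $\cE$. Each $\pi P_V$ then has a resolution by finite sums of copies of $\pi M_c$. By Theorem \ref{finite dim}, it is a direct summand of a finite truncation of this resolution. Hence $\RHom(\pi P_V,\Lf F)$ is bounded uniformly, for all modules $F$ and all small $V$. By Proposition \ref{window}, so is $\RG\Lf F$. Thus (B) holds, and Theorem \ref{main} gives (E).
\end{proof}

\begin{lemma}\label{independent}
If $\chi$ is generic, then microlocal stability of $(\chi,c)$ does not depend on $c$.
\end{lemma}
\begin{proof}
Let $x\in Y^{ss}$ have closed orbit, and let $\psi$ be a character of $G$. Some power $\psi^k$ with $k>0$ is trivial on the stabilizer of $x$. So a chart at $x$ carries homogeneous semi-invariants of weights $\psi^{\pm k}$ that do not vanish at $x$. After shrinking the chart, $\A_s$ contains a semi-invariant $u$ of weight $\psi^k$ with invertible symbol.

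The automorphism $\on{Ad}u$ commutes with $G$, and $\on{Ad}u-1$ lowers the filtration. The binomial series therefore defines $G$-equivariant automorphisms $(\on{Ad}u)^\zeta$ of $\A_s$ for all $\zeta\in\C$. They send $\mu$ to $\mu-\zeta k\,d\psi$. Apply this to a basis of the characters of $G$. On a sufficiently small chart, the categories $\cC_s$ for the various $c$ are then all equivalent, compatibly with taking invariants. Now use Proposition \ref{stability}.
\end{proof}

\begin{thm}\label{cotangent}
Let $\W=T^*R$ and let $\chi$ be generic. Then {\rm(E)} holds for some $c$ if and only if all stabilizers on $Y^{ss}$ are finite.
\end{thm}
\noindent
Together with Theorem \ref{linear}, this proves Theorem \ref{intro3}.
\begin{proof}
If the stabilizers are finite, apply Lemma \ref{shift}.

Conversely, suppose that (E) holds for some $c$. Give $\A=\D(R)$ the order filtration. By Lemma \ref{unstable}, this does not change $\cE$. By Theorem \ref{main} and Lemma \ref{independent}, whose proofs apply to this filtration, $(\chi,c)$ is microlocally stable for every $c$. We choose $c$ so that $\cC$ is the category of untwisted equivariant $\D$-modules.

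Suppose that some stabilizer is infinite. Passing to a closed orbit, we find $x\in Y^{ss}$ fixed by a cocharacter $\sigma\neq0$ of $T$. Necessarily $\langle\sigma,\chi\rangle=0$. Consider the Koszul complex $J(N)$ from the proof of Proposition \ref{window}. It is a complex of $\sigma$-graded modules over the Weyl algebra of the fixed space $\W^\sigma$. If $N$ has a good filtration, then each weight component of $H^*(\gr J(N))$ is finitely generated over $\C[\W^\sigma]$ and is supported on $SS(N)\cap\W^\sigma$.

Since $J$ commutes with direct limits, it follows that $x\notin SS(H^*J(N))$ for every unstable $N$. The same then holds for every $N\in\cC$. Indeed, the cone of $N\to\check C(N)$ has unstable cohomologies, and $J(\check C(N))$ is acyclic by Lemma \ref{orthogonal}.

Now let $O\subseteq R$ be the orbit of the base point of $x$. Since $\mu(x)=0$, the point $x$ lies on the conormal bundle $\Lambda$ of $O$. Let $R^\circ=R\smallsetminus(\overline O\smallsetminus O)$. Extend the module of delta functions along $O\subseteq R^\circ$, with its standard filtration, to a finitely generated $N\in\cC$ with a good filtration. Over $R^\circ$, the sheaf $\gr N$ is a line bundle on $\Lambda$.

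The zero scheme of $L_+$ in $\Lambda$ is an attracting scheme for a $\Gm$-action on a smooth variety. So it is smooth near $x$, say of codimension $k$, and its functions have nonpositive weights. Near $x$, the complex $\gr J(N)$ has no cohomology below degree $k$. Its $H^k$ is a line bundle on this scheme, and $H^{k+i}=H^k\otimes\bigwedge^iE$, where the excess bundle $E$ is a quotient of $\cO\otimes L_+^*$. The weights of $L_+^*$ are negative. So the largest weight occurs only in degree $k$, where it gives a line bundle on $\Lambda\cap\W^\sigma$. It survives to $H^kJ(N)$. Thus $x\in SS(H^kJ(N))$, a contradiction.
\end{proof}

\section{Applications and Examples}

\subsection{Quivers and Semisimple Groups}\label{applications}
\begin{proof}[Proof of Corollary \ref{intro4}]
(1) By \cite{CB}, $\mu$ is flat and $Y$ is reduced and irreducible, with simple general point. Moreover, the symmetric Euler form satisfies $(\beta,v-\beta)\leq-2$ whenever $0<\beta<v$. By \cite{BS}, $X$ and $\X$ have symplectic singularities. Since $f$ is birational, Assumptions \ref{ass} hold. Lift a cocharacter $\sigma\neq0$ to $\prod GL(v_i)$, and let $\beta_k$ be the dimension vector of the part of weight at least $k$. Then
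\[
a(\sigma)-2b(\sigma)=-\sum_k(\beta_k,v-\beta_k)>0.
\]
So Theorem \ref{intro3} applies. If $v$ is indivisible, then $G$ acts freely on $Y^{ss}$ for general $\chi$. Otherwise $v=mv'$ with $m>1$ and $v'$ an indivisible imaginary root. For general $\chi$ there is a stable representation of dimension $v'$ \cite{BS}. The sum of $m$ copies of it is semistable, with stabilizer $PGL_m$.

(2) Here $\chi$ is trivial and generic. Lemma \ref{covariants} applies to $V=\bigwedge^\bullet\g$, and a chart containing the origin is all of $\W$. So the $G$-invariant part of the Koszul complex of $\mu$ is a self-dual resolution of $\C[X]$ over the Gorenstein ring $\C[\W]^G$. Hence $X$ is Gorenstein with trivial dualizing sheaf, and Assumptions \ref{ass} hold. The origin has infinite stabilizer, so Theorem \ref{intro3} gives the result.
\end{proof}

\subsection{Sharpness of the Inequality}
In the next two examples, Assumptions \ref{ass} are satisfied and \eqref{ineq} holds with equality. In both, (F) and hence (B) are true, while (E) is false.

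\begin{example}\label{ex torus}
Let $\Gm$ scale $R=\C^m$ with $m\geq2$, and let $\chi$ be trivial. Then $\X=X$ is the closure of the minimal nilpotent orbit of $\mathfrak{sl}_m$. Take the parameter that gives untwisted equivariant $\D$-modules. For the standard cocharacter we have $2|c(\sigma)|=m=a(\sigma)$ and $b(\sigma)=0$. The algebra $U_c=\D(\mathbb{P}^{m-1})$ has finite global dimension by \cite{BB}. But the module of delta functions at the origin has no invariants, so $\Rf$ kills it.
\end{example}

\begin{example}\label{ex generic}
Here $\chi$ will be generic and $c$ arbitrary. Let $G=SL_2\times SL_2\times\Gm$ act on $\W=\on{Mat}_2\oplus\on{Mat}_2\oplus(\C^2)^3\oplus\C^2$ by
\[
(h_1,h_2,z)\cdot(A,B,u_i,w)=(zh_1Ah_2^{-1},\,z^{-1}h_2Bh_1^{-1},\,h_1u_i,\,h_2w).
\]
Let $\chi$ be the weight of $\det A$. Write $q(w)$ for the nilpotent matrix $w\otimes\det(w,-)$. For a suitably scaled symplectic form, the equations of $Y$ are
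\[
BA=q(w),\qquad AB=q(u_1)+q(u_2)+q(u_3).
\]

The first equation defines a scheme $Y'\subset\C^{10}$. It is smooth of dimension $6$ where $A$ or $B$ is invertible, and the remaining locus has dimension $5$. So $Y'$ is a reduced complete intersection. The map $u\mapsto\sum q(u_i)$ from $\C^6$ to $\mathfrak{sl}_2$ is flat, since its zero fiber has dimension $3$. Hence $\dim Y=9$ and $\mu$ is flat.

At a point of $Y'$ with $A$ invertible, some line contains both $w$ and the image of $B$. At a point with $A$ singular, some line in $\ker A$ contains $w$. In either case, take the first basis vector on this line and let $h_2=\on{diag}(t,t^{-1})$. Put $z=t$ in the first case and $z=t^{-1}$ in the second. The limit as $t\to0$ exists and has $w=0$. The second case shows that $Y^{ss}=\{\det A\neq0\}$.

It also follows that the $(SL_2\times\Gm)$-invariants on $Y'$ are determined by their restrictions to $w=0$. So they are the polynomials in the nilpotent matrix $AB$. The same is true on the open set $\det A\neq0$. Therefore
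\[
\X=X=\Big\{u\ \Big|\ \sum_{i<j}\det(u_i,u_j)^2=0\Big\}\quo SL_2,
\]
which is the nilpotent cone of $\mathfrak{so}_3$.

The stabilizer of $A=1$ is $H=SL_2\times\{\pm1\}$. We have $Y^{ss}=G\times^HY''$, where $Y''$ consists of the maps $\C^2\to\C^4$ with isotropic image and $-1$ acts by a reflection of $\C^4$. The injective maps are dense in $Y''$. They are principal, because the reflection exchanges the two families of isotropic planes. So Assumptions \ref{ass} hold and $\chi$ is generic. For the coroot of $H$ we have $a(\sigma)=8=2b(\sigma)$.

By Lemma \ref{unstable}, the unstable modules are those on which $\det A$ is locally nilpotent. By descent from $GL_2=G/H$, the category $\cE$ is that of $H$-equivariant modules over the Weyl algebra $\A'$ of $\C^2\otimes\C^4$, and $\Rf$ takes $H$-invariants. The algebra $U'=(\A'/\A'\mathfrak{sl}_2)^{SL_2}$ is generated by $\mathfrak{so}_4$. Identify $\A'$ with $\D(\on{Mat}_2)$. Cayley's identity $\det(\partial)\det^k=k(k+1)\det^{k-1}$ shows that $L=\det^{-1}\C[\det]/\C[\det]$ is a one-dimensional $U'$-module, on which $\mathfrak{so}_4$ necessarily acts by zero.

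Let $-1$ act on $L$ by the sign. Then $(\A'/\A'\mathfrak{sl}_2)\otimes_{U'}L$ is a nonzero object of $\cE$ with no $H$-invariants, so (E) fails. On the other hand, $U_c\subset U'$ is a central quotient of $U(\mathfrak{so}_3)$ with a one-dimensional module. So $U_c\cong\D(\mathbb{P}^1)$, and (F) holds.
\end{example}

\subsection{An Equivalence with Infinite Stabilizers}
Our last example shows that Theorem \ref{cotangent} does not extend to all symplectic representations. It also shows that microlocal stability in Theorem \ref{intro1} cannot be replaced by finiteness of the stabilizers.

\begin{example}\label{ex odd}
Let $G=SL_2$ and $\W=\C^2\otimes\C^m$, with $m\geq5$ odd. Then $Y$ is the variety of maps $\C^2\to\C^m$ with isotropic image, and $\X=X$ is the closure of the minimal nilpotent orbit of $\mathfrak{so}_m$. Assumptions \ref{ass} hold, and the origin has stabilizer $G$.

Choose generators with $[y_i,x_j]=\delta_{ij}$, so that $\g$ acts by
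\[
e_+=\tfrac12\sum x_i^2,\qquad e_-=-\tfrac12\sum y_i^2,\qquad h=\sum x_iy_i+\tfrac m2.
\]
Let $v$ be a highest weight vector of weight $\nu>0$ in some $N\in\cC$. The vectors $v_i=\nu y_iv+x_ie_-v$ have weight $\nu-1$ and are killed by $e_+$. They are not all zero, since
\[
\sum x_iv_i=\nu\big(\nu+2-\tfrac m2\big)v\neq0.
\]
So every nonzero $N$ has invariants, $M_c$ is a projective generator, and (E) holds. By Theorem \ref{main}, $U_c$ has finite global dimension.
\end{example}

\section{Appendix: Microlocalization and \v{C}ech Complexes}\label{appendix}
In this section we prove the facts about microlocalization used above. They are variants of results in \cite{MN}. We include proofs to make clear that nothing is required of the stabilizers. Until Proposition \ref{finiteness}, we use only the flatness of $\mu$.

\subsection{Charts}
For a chart $s$, let $\A_s$ be the subalgebra of $G$-rational vectors in the microlocalization \cite{AVV} of $\A$ at $s$. It is $\mathbb{Z}$-filtered, each isotypic component is complete, and $\gr\A_s=\C[\W_s]$. Semi-invariants with invertible symbol are invertible in it. We put $N_s=\A_s\otimes_\A N$.

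\begin{lemma}\label{exact}
The functor $N\mapsto N_s$ is exact on $\cC^w$. If $N$ has a good filtration, then the isotypic components of $N_s$ are complete and $\gr N_s=(\gr N)[s^{-1}]$. The same holds for right modules.
\end{lemma}
\begin{proof}
Choose a filtered resolution of $N$ by modules $\A\otimes V$ whose associated graded resolves $\gr N$. After tensoring with $\A_s$, the associated graded resolves $(\gr N)[s^{-1}]$. By completeness on each isotypic component, the tensored complex is strict and has no higher homology. This proves the second claim and the vanishing of higher Tor for finitely generated $N$. The general case follows by taking direct limits.
\end{proof}

\begin{lemma}\label{unstable}
A finitely generated $N\in\cC$ is unstable if and only if, for each $V$, we have $\Hom_G(V\otimes\chi^\ell,N)=0$ for $\ell\gg0$.
\end{lemma}
\begin{proof}
The module $\bigoplus_{\ell\geq0}\Hom_G(V\otimes\chi^\ell,\gr N)$ is finitely generated over the homogeneous coordinate ring of $\X$. The associated sheaves vanish for all $V$ exactly when $\gr N$ vanishes on $Y^{ss}$.
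\end{proof}

\subsection{The \v{C}ech Complex}
Choose finitely many charts $s_i$ covering $Y^{ss}$. Let $\check C(N)$ be the \v{C}ech complex whose terms are the $N_s$, where $s$ runs over the nonempty products of distinct $s_i$.

\begin{thm}\label{cech}
For every complex $N$ in $\cC$, the cone of $N\to\check C(N)$ has unstable cohomologies, and $\check C(N)\cong\RG\pi N$.
\end{thm}
\begin{proof}
For the first claim, we may assume by Lemma \ref{exact} that $N$ is a finitely generated module. Fix $V$ and apply $\Hom_G(V\otimes\chi^\ell,-)$ to the cone. For $\ell\gg0$ the associated graded complex is acyclic, by Serre's theorems on $\X$. By completeness, so is the complex itself. Now apply Lemma \ref{unstable} to the finitely generated submodules of the cohomologies.

The functor $N\mapsto N_s$ is exact and is left adjoint to the exact forgetful functor $\cC_s\to\cC$. It kills unstable modules. So each $N_s$ is right orthogonal to all complexes with unstable cohomologies. Since $D(\cE)$ is the quotient of $D(\cC)$ by these complexes, the second claim follows.
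\end{proof}

In particular $\RG$ preserves direct sums, so the $\pi P_V$ are compact generators of $D(\cE)$. The complete filtered complex
\[
C(V,V')=\Hom_G\big(V,\check C(P_{V'})\big)
\]
computes $\RHom_\cE(\pi P_V,\pi P_{V'})$, and the cup product computes composition. The associated graded of $C(V,V')$ is the \v{C}ech complex of the sheaf of covariants $\mathcal{M}_{V^*\otimes V'}$, where $\mathcal{M}_V=(p_*\cO_{Y^{ss}}\otimes V)^G$. We write $\cR$ for the Rees construction and $t$ for its parameter.

\begin{prop}\label{finiteness}
\mbox{}
\begin{enumerate}
\item We have $\Rf\pi M_c=U_c$.
\item The complexes $C(\C,V)$ and $C(V,\C)$ have finitely generated cohomology over $U_c$.
\item For every $\ell\in\mathbb{Z}$, composition gives an isomorphism
\[
\RHom_\cE(\pi P_{\chi^\ell},\pi M_c)\cong\RHom_{U_c}(\Rf\pi P_{\chi^\ell},U_c).
\]
\item The symbols of the maps $\pi M_c\to\pi P_V$ span the generic fiber of $\mathcal{M}_V$.
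\end{enumerate}
\end{prop}
\begin{proof}
(1) By Assumption \ref{ass}(3) and completeness, $U_c\to C(\C,\C)$ is a filtered quasi-isomorphism.

(2) Let $C$ be either complex. Then $H^*(\gr C)$ is finitely generated over $\C[X]$, so it vanishes in very negative internal degrees. By completeness, so does $H^*(\cR C)$. Since $H^*(\cR C)/t$ embeds in $H^*(\gr C)$, the graded Nakayama lemma shows that $H^*(\cR C)$ is finitely generated over $\cR U_c$. Now set $t=1$.

(3) The cup product gives a map
\[
\cR C(\chi^\ell,\C)\longrightarrow\RHom_{\cR U_c}\big(\cR C(\C,\chi^\ell),\cR C(\C,\C)\big).
\]
Both sides have finitely generated cohomologies, and the derived reduction modulo $t$ is the isomorphism \eqref{classical duality}. By the graded Nakayama lemma, the map is an isomorphism. Now set $t=1$.

(4) Put $C=C(\C,V)$ and $H=H^1(\cR C)$. The cokernel of $H^0(\cR C)\to H^0(\X,\mathcal{M}_V)$ is the kernel of $t$ on $H$. Since $f$ is birational, $H/tH\subseteq H^1(\X,\mathcal{M}_V)$ is a torsion $\C[X]$-module. Let $H'\subseteq H$ be the $t$-power torsion. Then $H'/tH'$ embeds in $H/tH$, and it surjects onto each of the finitely many nonzero $t^iH'/t^{i+1}H'$. So the kernel of $t$ is also a torsion $\C[X]$-module, which proves the claim.
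\end{proof}

\end{document}
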